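\documentclass[10pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{intrormk}{Remark}[introthm]

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\diam}{diam}

\title{Typical Distance in Random Cayley Graphs of Abelian Groups:\\ A Short Proof}
\author{Claude}
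\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an Abelian group of order $n$ and rank $d$, and form its Cayley graph with $k$ independent uniform generators, where $1\ll\log k\ll\log n$. Hermon and Olesker-Taylor proved, under conditions on $G$, that almost all vertices lie at distance $(1+o(1))M$ from the identity, where $M$ is the radius at which a ball in $\Z^k$ first contains $n$ points.

We give a short, self-contained proof of their theorem. Their analysis of random greatest common divisors is replaced by two counts of the lattice points of a ball in a residue class. The proof needs only $k-d\gg1$ and $n^{1/d}\gg n^{1/k}$, and no condition on $G$ when $k\gg\log n$. These hypotheses are weaker than the original ones, and they cover the conjectured case $k-d\asymp k\ll\log n$. We also recover the accompanying results on the diameter and the spectral gap, the latter without any arithmetic restriction on $n$.
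\end{abstract}

\begin{quote}\small
\emph{Keywords:} typical distance, diameter, spectral gap, random Cayley graphs, lattice balls

\emph{MSC 2020 subject classifications:} 05C12, 05C48, 05C80; 60B15
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Results}

\subsection{Brief Overview of Results and Notation}

\subsubsection{Brief Overview of Results}

A ball in a Cayley graph of an Abelian group is the image of a lattice ball. It therefore cannot cover most of the group until the lattice ball has about as many points as the group. The main theorem of Hermon and Olesker-Taylor \cite[Theorem~A]{HO} says that, for random generators, this is the only obstruction to leading order. Our purpose is to prove that theorem simply.

\begin{itemize}
\item \emph{Typical Distance.} The whole proof is in \S\ref{sec:typ}. Its only outside ingredients are Stirling's formula and the orthogonality of characters.
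\item \emph{Complements.} We show that the hypotheses cannot be dropped (\S\ref{sec:sharp}), deduce the asymptotics of the diameter (\S\ref{sec:diam}) and find the order of the spectral gap (\S\ref{sec:gap}). None of this is used in \S\ref{sec:typ}.
\end{itemize}

\subsubsection{Notation and Terminology}

Throughout, $G$ is an Abelian group of order $n\ge2$, written additively. Its \emph{rank} $d$ is the least size of a generating set. Let $Z=(Z_1,\dots,Z_k)$ have independent entries, uniform on $G$. The directed Cayley graph $G_k^+$ has an edge from $x$ to $x+Z_i$ for every $x$ and $i$. Forgetting directions gives $G_k^-$. For real $R$, set
\[
B^+(R):=\{w\in\Z_{\ge0}^k:\|w\|_1\le R\}
\quad\text{and}\quad
B^-(R):=\{w\in\Z^k:\|w\|_1\le R\}.
\]
A statement with no superscript applies to both signs. Writing $w\cdot Z:=\sum_iw_iZ_i$, the set of vertices within distance $R$ of $0$ in $G_k$ is
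\[
\cB(R)=\{w\cdot Z:w\in B(R)\}.
\]

Limits are taken along a sequence of pairs $(G,k)$ with $n\to\infty$. We write $a\ll b$ for $a=o(b)$, $a\lesssim b$ for $a=O(b)$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\eqsim b$ for $a/b\to1$. The abbreviation \emph{whp} means with probability tending to $1$. Numbered references to \cite{HO} follow its arXiv version.

\subsection{Statements of Main Results}

\subsubsection{Typical Distance}

\begin{defn*}
For $\beta\in(0,1)$, the \emph{$\beta$-typical distance} is $\cD(\beta):=\min\{R\ge0:|\cB(R)|\ge\beta n\}$, with $\min\emptyset:=\infty$. Its lattice counterpart is $M:=\min\{R\ge0:|B(R)|\ge n\}$.
\end{defn*}

\begin{introthm}\label{thm:A}
Let $1\ll\log k\ll\log n$. Suppose either that $k\gg\log n$ or that
\begin{equation}\label{H}\tag{H}
k-d\gg1\quad\text{and}\quad n^{1/d}\gg n^{1/k}.
\end{equation}
Then $\cD^\pm(\beta)/M^\pm\to1$ in probability for each fixed $\beta\in(0,1)$. The radius $M^\pm$ behaves as follows.
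\begin{itemize}
\item If $k\ll\log n$, then $M^+\eqsim kn^{1/k}/e$ and $M^-\eqsim kn^{1/k}/(2e)$.
\item If $k\eqsim\lambda\log n$ with $\lambda\in(0,\infty)$, then $M^\pm\eqsim\alpha_\lambda^\pm k$, with $\alpha^\pm_\lambda\in(0,\infty)$ given in Definition~\ref{def:radius}.
\item If $k\gg\log n$, then $M^\pm\eqsim\log n/\log(k/\log n)=\frac{\rho}{\rho-1}\log_kn$, where $k=(\log n)^\rho$.
\end{itemize}
The bound $\cD(\beta)\ge(1-o(1))M$ does not need \eqref{H}, and holds for every choice of $k$ generators.
\end{introthm}

\begin{intrormk}
Theorem~\ref{thm:A} contains \cite[Theorem~A]{HO}, and applies under the hypotheses of its refinements \cite[Theorems~2.2, 3.2 and~4.2]{HO}. To see this, rewrite the second half of \eqref{H} as
\begin{equation}\label{eq:H2}
\frac{k-d}{k}\cdot\frac{\log n}{d}\to\infty.
\end{equation}
\begin{itemize}
\item For $k\ll\log n$, this holds whenever $k-d\asymp k$. So the further assumption $d\ll\log n/\log\log n$ in \cite[Theorem~A]{HO} is not needed, which proves the second assertion of \cite[Conjecture~1]{HO}. The finer \cite[Hypothesis~A]{HO} requires $k-d\gg1$ and makes the left side of \eqref{eq:H2} at least $2\log\log k$, so it too implies \eqref{H}.
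\item For $k\asymp\log n$, condition \eqref{H} says just that $d\ll\log n$. In \cite{HO} it is assumed that $d\le\frac14\log n/\log\log n$ and that $G$ is a sum of cyclic groups whose least order diverges.
\item For $k\gg\log n$, neither theorem restricts the Abelian group.
\end{itemize}
\end{intrormk}

\begin{intrormk}
The first bullet of Theorem~\ref{thm:A} corrects two misprints. The factor $k$ is missing from \cite[Theorem~A]{HO}, and both there and in \cite[Definition~2.1]{HO} the constants $e$ and $2e$ are interchanged. Our values agree with the description of $M$ in the abstract of \cite{HO} and with the formula in \cite[\S3.7]{HO}.
\end{intrormk}

\subsubsection{Diameter}

With at least logarithmically many generators, the last few vertices are reached at almost no extra cost. This gives \cite[Theorem~C]{HO} for Abelian groups, under our weaker hypotheses.

\begin{introthm}\label{thm:B}
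Under the hypotheses of Theorem~\ref{thm:A}, if $k\gtrsim\log n$, then $\diam G_k^\pm/M^\pm\to1$ in probability.
\end{introthm}

\subsubsection{Spectral Gap}

Let $1=\nu_1\ge\dots\ge\nu_n$ be the eigenvalues of simple random walk on $G_k^-$. The \emph{spectral gap} is $\gamma:=1-\nu_2$ and the \emph{absolute spectral gap} is $\gamma_*:=1-\max_{i\ge2}|\nu_i|$.

\begin{introthm}\label{thm:C}
For every choice of $k$ generators, $\gamma_*\le\gamma\le8\pi^2n^{-2/k}$. For random generators and $k>d$,
\[
\P\Bigl(\gamma_*\le\Bigl(\frac{k-d}{20k}\Bigr)^3n^{-2/k}\Bigr)\le8\cdot2^{-(k-d)/2}.
\]
\end{introthm}

Thus, for fixed $\delta>0$ and $k\ge(1+\delta)d$, both gaps have order $n^{-2/k}$ outside an event of probability exponentially small in $k$. In \cite[Theorem~E]{HO} this is shown for $k\ge(2+\delta)d$, and for $k\ge(1+\delta)d$ when $n$ belongs to a set of density close to $1$.

\subsection{Historic Overview}

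\subsubsection{Random Cayley Graphs and Universality}

Aldous and Diaconis \cite{AD} predicted that the walk on a Cayley graph with many random generators has cutoff, at a time determined by $k$ and $n$. For $k\gg\log n$, Dou and Hildebrand \cite{DH} and Roichman \cite{R} gave upper bounds on the mixing time valid for all groups. Hermon and Olesker-Taylor \cite{HOcut} established cutoff for Abelian groups with $k-d\gg1$. Zhu \cite{Zhu} has recently established it for all finite groups when $k\ge C\log n$ and $\log k\ll\log n$, at a time which may depend on the group. Theorem~\ref{thm:A} is a metric version of the prediction that only $k$ and $n$ matter.

\subsubsection{Typical Distance and Diameter}

For fixed $k$, distances live on the scale $n^{1/k}$ and have non-degenerate limit laws; see Amir and Gurel-Gurevich \cite{AG}, Marklof and Str\"ombergsson \cite{MS}, and Shapira and Zuck \cite{SZ}. At the dense end, Christofides, Markstr\"om and Savvidou \cite{CMS} study thresholds for bounded and slowly growing diameters.

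The only earlier proof known to us of concentration for $1\ll k\lesssim\log n$ is that of \cite{HO}. It takes a random coefficient vector $W$ and an independent copy $W'$, and estimates the $d$-th moment of the greatest common divisor of $n$ and the entries of $W-W'$. For $k\ll\log n$, the vector has geometric entries and is conditioned on a typical event, and the resulting sum is evaluated in the companion paper \cite{HOcut}. For $k\asymp\log n$, the vector is uniform on a ball. That argument splits into four ranges according to the support of $W-W'$ and uses conditional unimodality of the entries. It then needs truncation and stochastic domination to handle short cyclic factors. We treat both regimes with one construction, which needs none of these steps.

\subsubsection{Spectral Gap}

Alon and Roichman \cite{AR} showed that $C\log n$ random generators give an expander whp. The extension to smaller $k$ in \cite{HO} is a union bound over eigenvalues, grouped by a statistic of their coordinates in a cyclic decomposition of $G$. We use such a union bound too, but group the characters by their order. This removes the restriction on $n$; for $k\asymp\log n$, its removal is already reported in \cite[\S1.3.4]{HO}. The deterministic half of Theorem~\ref{thm:C} is Dirichlet's classical pigeonhole argument; see \cite{FMT} for earlier bounds of this kind.

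\subsection{Additional Remarks}

We keep the frame of \cite{HO}: volume gives the lower bound, and a second moment for $W\cdot Z$ gives the upper bound, with a weight $q^d$ attached to the modulus $q$. We also take from there the passage to the diameter and the use of $0$--$1$ coefficients when $k\gg\log n$. Second moments with such coefficients go back to Erd\H os and R\'enyi \cite{ER}.

Lemma~\ref{lem:cover} is a form of the leftover hash lemma \cite{ILL}. A version for Abelian groups, in terms of the reductions of $W$ to various moduli, appears in the work of Micciancio and Mol \cite{MM}, and such reductions are also used in \cite{HOcut}. What we add is the choice of $W$ as a sum of uniform points from two balls, the counts in Lemma~\ref{lem:residue}, and the convexity step which treats all small moduli together.

We do not revisit the results of \cite{HO} on nilpotent groups, $L_q$ distances or extremal groups.

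\section{Typical Distance}\label{sec:typ}

This section proves Theorem~\ref{thm:A}. After a precise statement (\S\ref{sec:statement}) and an outline (\S\ref{sec:outline}), we estimate volumes (\S\ref{sec:balls}) and prove the lower bound (\S\ref{sec:lower}) and the upper bound (\S\ref{sec:upper}).

\subsection{Precise Statement and Remarks}\label{sec:statement}

Assume that $1\ll\log k\ll\log n$. It suffices to prove Theorem~\ref{thm:A} along a further subsequence of any given subsequence, so we also assume that
\[
k/\log n\to\lambda\in[0,\infty].
\]
Let $h(t):=-t\log t-(1-t)\log(1-t)$, with $0\log0:=0$, and put
\[
c^+(a):=(1+a)\log(1+a)-a\log a,
\qquad
c^-(a):=\max_{0\le t\le\min\{a,1\}}\bigl(h(t)+c^+(a-t)\bigr).
\]
Both functions are concave, the second as a partial maximum of a jointly concave function. They tend to $0$ at $0$ and to $\infty$ at $\infty$. Hence they are increasing homeomorphisms of $(0,\infty)$.

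\begin{defn}\label{def:radius}
For $\lambda\in(0,\infty)$, define $\alpha_\lambda^\pm$ by $c^\pm(\alpha_\lambda^\pm)=1/\lambda$. With $\sigma^+:=1$ and $\sigma^-:=2$, set
\[
\fD^\pm:=
\begin{cases}
kn^{1/k}/(\sigma^\pm e)&\text{if }\lambda=0,\\
\alpha_\lambda^\pm k&\text{if }0<\lambda<\infty,\\
\log n/\log(k/\log n)&\text{if }\lambda=\infty.
\end{cases}
\]
\end{defn}

\begin{thm}\label{thm:main}
Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] We have $M\eqsim\fD$, and $|\cB((1-\eps)\fD)|\ll n$ uniformly over all choices of generators.
\item[(ii)] If $\lambda=\infty$ or \eqref{H} holds, then $\E\,|G\setminus\cB((1+2\eps)\fD)|\ll n$.
\end{enumerate}
\end{thm}

Part (i) gives $\cD(\beta)>(1-\eps)\fD$ for all large $n$. Part (ii) and Markov's inequality give $\cD(\beta)\le(1+2\eps)\fD$ whp. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:A}.

\subsection{Outline of Proof}\label{sec:outline}

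For the upper bound, we want a short random vector $W$ for which $W\cdot Z$ is nearly uniform on $G$. A character of order $q$ sees only $W\bmod q$, so it is enough that no residue class is too likely. This property survives the addition of an independent vector. We may therefore take $W=X+Y$ and let each summand deal with its own range of $q$.

The vector $X$ is uniform on a ball with somewhat more than $n$ points. For large $q$, few of these points share a residue class, and we can afford to sum over all $n$ characters. The vector $Y$ is uniform on a \emph{directed} ball of radius about $\eps\fD$, even when the graph is undirected. The volume of such a ball is an explicit product. For small $q$, this gives a bound good enough to sum over the at most $q^d$ characters of order $q$.

\subsection{Estimates on Sizes of Lattice Balls}\label{sec:balls}

For integers $R\ge0$,
\begin{equation}\label{eq:exact}
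|B^+(R)|=\binom{R+k}{k}=\prod_{i=1}^k\frac{i+R}{i}
\quad\text{and}\quad
|B^-(R)|=\sum_{j=0}^{\min\{k,R\}}\binom kj\,|B^+(R-j)|.
\end{equation}
For the second identity, choose the $j$ negative coordinates and replace each such $w_i$ by $|w_i|-1$. The sum has at most $k+1$ terms, and Stirling's formula gives $\log\binom Nj=Nh(j/N)+O(\log N)$ uniformly in $j$. Hence, for fixed $a>0$ and $k\to\infty$,
\begin{equation}\label{eq:rate}
|B^\pm(ak)|=\exp\bigl(k(c^\pm(a)+o(1))\bigr).
\end{equation}

\begin{lem}\label{lem:volume}
Fix $a>0$. If $\lambda<\infty$, then
\[
|B(a\fD)|=n\exp\bigl(k(f(a)+o(1))\bigr),
\]
where $f$ is a concave, strictly increasing function on $(0,\infty)$ with $f(1)=0$. If $\lambda=\infty$, then $|B(a\fD)|$ and $\binom{k}{\lfloor a\fD\rfloor}$ are both $n^{a+o(1)}$.
\end{lem}

\begin{proof}
Let $R:=\lfloor a\fD\rfloor$. If $\lambda=0$, then $R\gg k$, and \eqref{eq:exact} gives
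\[
|B(R)|^{1/k}=\sigma\,(R+O(k))/(k!)^{1/k}\eqsim\sigma eR/k\eqsim an^{1/k}.
\]
So we take $f(a):=\log a$. If $0<\lambda<\infty$, then by \eqref{eq:rate} we take $f(a):=c(a\alpha_\lambda)-1/\lambda$.

If $\lambda=\infty$, then $1\ll R\ll\log n$ and $R\log(k/R)\eqsim a\log n$. Separating positive and negative parts embeds $B(R)$ in a directed ball of dimension $2k$. The claim now follows from
\[
(k/R)^R\le\binom kR\le|B(R)|\le\binom{2k+R}{R}\le(3ek/R)^R.\qedhere
\]
\end{proof}

\subsection{Lower Bound on Typical Distance}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:volume}, the ratio $|B(a\fD)|/n$ tends to $0$ if $a<1$ and to $\infty$ if $a>1$. Thus $M\eqsim\fD$. The other assertion follows from $|\cB(R)|\le|B(R)|$.
\end{proof}

\subsection{Upper Bound on Typical Distance}\label{sec:upper}

For a random vector $W$ in $\Z^k$ and an integer $q\ge2$, write
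\[
p_q(W):=\max_{v\in\Z^k}\P(W\equiv v\bmod q).
\]
If $X$ and $Y$ are independent, then conditioning on either of them shows that
\begin{equation}\label{eq:sum}
p_q(X+Y)\le\min\{p_q(X),p_q(Y)\}.
\end{equation}
We state two lemmas, derive the upper bound from them, and then prove them.

\begin{lem}\label{lem:cover}
Let $W$ be any random vector with values in $B(R)$. For every real $T\ge1$,
\[
\frac1n\,\E\,|G\setminus\cB(R)|\le\sum_{2\le q\le T}q^d\,p_q(W)+n\sup_{q>T}p_q(W).
\]
\end{lem}

\begin{lem}\label{lem:residue}
Let $X\sim\Unif(B(R))$ and $Y\sim\Unif(B^+(r))$, where $R\ge0$ is real and $r\ge0$ is an integer. Then
\[
p_q(X)\le\frac{|B^-(2R/q)|}{|B(R)|}
\quad\text{and}\quad
p_q(Y)\le\Bigl(\frac{k+r/q}{k+r}\Bigr)^k.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $\lambda=\infty$, let $W$ be uniform on the $0$--$1$ vectors with exactly $R:=\lfloor(1+\eps)\fD\rfloor$ ones. These are distinct modulo every $q\ge2$. So Lemma~\ref{lem:cover} with $T=1$ gives the bound $n/\binom kR$, which is $n^{-\eps+o(1)}$ by Lemma~\ref{lem:volume}.

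Now let $\lambda<\infty$, so that $\fD\gtrsim k$, and assume \eqref{H}. Set
\[
R:=(1+\eps)\fD,\qquad r:=\lfloor\eps\fD\rfloor,\qquad T:=2R/(\delta k).
\]
Here the constant $\delta>0$ is so small that $c^-(\delta)<f(1+\eps)$ and $T\ge2$. Take $X$ and $Y$ as in Lemma~\ref{lem:residue}, independently. Then $W:=X+Y$ lies in $B((1+2\eps)\fD)$. We show that both terms in Lemma~\ref{lem:cover} tend to $0$.

\smallskip
\emph{Large moduli.} If $q>T$, then $2R/q<\delta k$. By \eqref{eq:sum}, the bound on $p_q(X)$, \eqref{eq:rate} and Lemma~\ref{lem:volume},
\[
n\sup_{q>T}p_q(W)\le\frac{n\,|B^-(\delta k)|}{|B(R)|}=\exp\bigl(k(c^-(\delta)-f(1+\eps)+o(1))\bigr)\to0.
\]

\emph{Small moduli.} Put $u:=(k+r)/(k+r/T)$. The function $g(t):=\log\frac{k+re^{-t}}{k+r}$ is convex, with $g(0)=0$ and $g(\log T)=-\log u$. Hence $g(\log q)\le-\log u\cdot\log q/\log T$ for $2\le q\le T$. For these $q$, \eqref{eq:sum} and the bound on $p_q(Y)$ give
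\[
q^d\,p_q(W)\le q^de^{kg(\log q)}\le q^{-\theta},
\quad\text{where}\quad
\theta:=k\,\frac{\log u}{\log T}-d.
\]
Since $\sum_{q\ge2}q^{-\theta}\to0$ as $\theta\to\infty$, it remains to check that $\theta\to\infty$.

If $\lambda>0$, then $T$ is constant and $u$ has a limit greater than $1$, while $d\ll\log n\asymp k$ by \eqref{eq:H2}. So $\theta\asymp k$. If $\lambda=0$, then $r/T\asymp k$ and $u\asymp T\asymp n^{1/k}\to\infty$. So $\theta=k-d+O(k^2/\log n)$. By \eqref{eq:H2},
\[
\frac{k^2}{(k-d)\log n}=\frac{k}{\log n}+\frac{kd}{(k-d)\log n}\to0,
\]
and therefore $\theta\eqsim k-d\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $W'$ be a copy of $W$, with $W$, $W'$ and $Z$ independent. Let $\mu$ be the law of $W\cdot Z$ given $Z$. For a character $\chi$ of $G$, write $\widehat\mu(\chi):=\sum_x\mu(x)\chi(x)$. As $\mu$ vanishes outside $\cB(R)$, Parseval's identity gives
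\begin{equation}\label{eq:parseval}
\frac1n\,|G\setminus\cB(R)|\le n\sum_{x\in G}\Bigl(\mu(x)-\frac1n\Bigr)^2=\sum_{\chi\ne1}|\widehat\mu(\chi)|^2.
\end{equation}
Suppose that $\chi$ has order $q$. For $j\in\Z$, the mean of $\chi(Z_i)^j$ is $1$ if $q$ divides $j$, and is $0$ otherwise. Averaging over $Z$ first,
\[
\E\,|\widehat\mu(\chi)|^2=\E\prod_{i=1}^k\chi(Z_i)^{W_i-W_i'}=\P(W\equiv W'\bmod q)\le p_q(W).
\]
Such a character is determined by its values on $d$ generators of $G$, and these values are $q$-th roots of unity. So at most $q^d$ characters have order $q$. Use this count for $q\le T$, and the total count $n$ for the remaining characters.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residue}]
Fix $v\in B(R)$. The map $w\mapsto(w-v)/q$ sends the points of $B(R)$ congruent to $v$ injectively into $B^-(2R/q)$. This gives the first bound.

The map $w\mapsto(\lfloor w_i/q\rfloor)_{i\le k}$ sends $B^+(r)$ into $B^+(r/q)$ and is injective on each residue class. By \eqref{eq:exact},
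\[
p_q(Y)\le\frac{|B^+(r/q)|}{|B^+(r)|}\le\prod_{i=1}^k\frac{i+r/q}{i+r}.
\]
The largest factor is the one with $i=k$, which gives the second bound.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{rmk}
As observed in \cite[Theorem~4.2]{HO}, the upper bound for $\lambda=\infty$ holds for non-Abelian groups too. Take the same $0$--$1$ vector $W$, and let $\mu$ be the law of $Z_1^{W_1}\cdots Z_k^{W_k}$ given $Z$. Two distinct vectors give equal products with probability $1/n$, because some generator occurs once in one product and not in the other. So the middle expression in \eqref{eq:parseval}, which equals $n\sum_x\mu(x)^2-1$, still has mean at most $n/\binom kR$.
\end{rmk}

\section{Necessity of the Hypotheses}\label{sec:sharp}

Neither half of \eqref{H} can be omitted. For the first half, suppose that $G$ has $\Z_2^d$ as a quotient and that $k-d\ge0$ is bounded. The generators span this quotient with probability $\prod_{i=k-d+1}^k(1-2^{-i})$, which is bounded away from $1$. When they do not, $\cD(\beta)=\infty$ for $\beta>\frac12$.

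The second half is exactly what is needed for the groups $\Z_m^d$, for which $n^{1/d}=m$.

\begin{prop}
In the setting of \S\ref{sec:statement}, let $\lambda<\infty$ and $G=\Z_m^d$ with $m\lesssim n^{1/k}$. There is a constant $\eta>0$ such that $|\cB((1+\eta)\fD)|\ll n$ for every choice of generators.
\end{prop}

\begin{proof}
Since $\fD\asymp kn^{1/k}$, we have $mk\le C\fD$ for some constant $C$. Fix $\eta\in(0,1)$ and let $A$ be the set of $w\in B((1+\eta)\fD)$ with $\|w\|_\infty<m$. A shortest path uses each generator fewer than $m$ times, so $|\cB((1+\eta)\fD)|\le|A|$.

Given $w\in A$ and a set of $\lfloor\eta k\rfloor$ coordinates, move each of these coordinates a distance $m$ away from $0$, sending $0$ to $m$. The resulting vector determines both $w$ and the set. Hence
\[
|A|\binom{k}{\lfloor\eta k\rfloor}\le\bigl|B\bigl((1+(C+1)\eta)\fD\bigr)\bigr|.
\]
By Lemma~\ref{lem:volume}, $|A|\le n\exp(k(f(1+(C+1)\eta)-h(\eta)+o(1)))$. As $\eta\to0$, concavity gives $f(1+(C+1)\eta)=O(\eta)$, whereas $h(\eta)/\eta\to\infty$. So $|A|\ll n$ if $\eta$ is small enough.
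\end{proof}

\section{Diameter}\label{sec:diam}

Following \cite[\S6.1]{HO}, we hold back a small proportion of the generators and use one of them for a final step.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The lower bound follows from $\diam G_k\ge\cD(\frac12)$. For the upper bound, we may assume that $k/\log n\to\lambda\in(0,\infty]$. Fix $\eta\in(0,1)$ and put $k':=\lfloor(1-\eta)k\rfloor$. Theorem~\ref{thm:A} applies to the first $k'$ generators, since for finite $\lambda$ its hypothesis is just $d\ll\log n$. Let $M'$ be the corresponding radius. The ratio $M'/M$ tends to $(1-\eta)\alpha_{(1-\eta)\lambda}/\alpha_\lambda$ if $\lambda<\infty$, and to $1$ otherwise. This limit tends to $1$ as $\eta\to0$.

Since $k\gtrsim\log n$, there is a constant $\beta\in(0,1)$ with $n(1-\beta)^{\eta k}\to0$. Let $A$ be the ball of radius $(1+\eta)M'$ about $0$ for the first $k'$ generators. Whp $|A|\ge\beta n$. Given such an $A$, a fixed vertex lies in none of the sets $A+Z_i$, $i>k'$, with probability at most $(1-\beta)^{\eta k}$. By a union bound and transitivity, $\diam G_k\le(1+\eta)M'+1$ whp. As $M\to\infty$ and $\eta$ is arbitrary, the theorem follows.
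\end{proof}

\section{Spectral Gap}\label{sec:gap}

The eigenvalues of the walk are $\nu_\chi=\frac1k\sum_{i}\operatorname{Re}\chi(Z_i)$, one for each character $\chi$. Write $L:=n^{1/k}>1$. No asymptotic assumptions are made in this section.

\begin{proof}[Proof of the Upper Bound in Theorem~\ref{thm:C}]
Cut the unit circle into $m:=\lceil L\rceil-1\ge L/2$ equal arcs. Since $m^k<n$, there are two distinct characters which, for each $i$, send $Z_i$ into the same arc. Their quotient $\chi\ne1$ satisfies $1-\nu_\chi\le\frac12(2\pi/m)^2\le8\pi^2/L^2$.
\end{proof}

\begin{proof}[Proof of the Lower Bound in Theorem~\ref{thm:C}]
The claim is trivial unless $k-d\ge2$. Put $\eta:=(k-d)/(20k)$ and $t:=(L/\eta)^2$. For $s\in\{\pm1\}$, consider
\[
F(x):=\exp\bigl(-t(1-s\cos2\pi x)\bigr),\qquad x\in\mathbb R/\Z.
\]
Since $1-\cos2\pi x\ge8x^2$ for $|x|\le\frac12$, we have $\int F\le t^{-1/2}=\eta/L$. The function $F$ takes values in $[0,1]$ and its superlevel sets are arcs. An arc of length $\ell$ contains at most $q\ell+1$ of the $q$ multiples of $1/q$. Integrating over the levels, the average of $F$ over these multiples is at most $1/q+\eta/L$.

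If $\chi$ has order $q$, then the $\chi(Z_i)$ are independent and uniform on the $q$-th roots of unity. Markov's inequality, applied to $\exp(-tk(1-s\nu_\chi))$, gives
\[
\P(1-s\nu_\chi\le\eta/t)\le e^{\eta k}(1/q+\eta/L)^k\le e^{5\eta k}\min\{q,4L\}^{-k}.
\]
Sum over both signs and all $\chi\ne1$, counting characters as in Lemma~\ref{lem:cover} with $T=4L$. Since $\eta/t=\eta^3/L^2$ and $\sum_{q\ge2}q^{d-k}\le3\cdot2^{d-k}$, we obtain
\[
\P(\gamma_*\le\eta^3/L^2)\le2e^{(k-d)/4}\Bigl(\sum_{q\ge2}q^{d-k}+4^{-k}\Bigr)\le8\,(e^{1/4}/2)^{k-d}\le8\cdot2^{-(k-d)/2}.\qedhere
\]
\end{proof}

\section{Open Questions}

Two questions on distances from \cite[\S8]{HO} are not settled by our argument.

\subsubsection*{1: Groups of Large Rank}

The first assertion of \cite[Conjecture~1]{HO} is that, for $1\ll k\lesssim\log n$, the typical distance concentrates at some deterministic value whenever $k-d\gg1$. Theorem~\ref{thm:A} leaves only the case $n^{1/d}\asymp n^{1/k}$. By \S\ref{sec:sharp}, the value there cannot always be $M$.

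\subsubsection*{2: Diameter with Few Generators}

The union bound in \S\ref{sec:diam} uses $k\gtrsim\log n$. For which $1\ll k\ll\log n$ is the diameter still $(1+o(1))M$ whp?

\end{document}
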